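\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title[Stable blowup in the heat flow of harmonic maps]{An elementary proof of stable self-similar blowup in the heat flow of harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Biernat, Donninger, and Sch\"orkhuber that the corotational heat flow of harmonic maps from $\R^3$ to $\S^3$ has a nonlinearly stable shrinker. The existing proofs obtain the profile and its spectral stability with computer assistance. We replace this step by a qualitative argument. Shooting produces an increasing profile $f_0$ for which $-yf_0''(y)/f_0'(y)$ is nondecreasing, and this monotonicity yields the spectral gap by a single identity. No approximate solution and no numerical computation is involved.
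\end{abstract}

\maketitle

\section{Introduction}

\noindent The heat flow of harmonic maps is the negative gradient flow of the Dirichlet energy $\int_M|dU|^2$ of maps $U:M\to N$ between Riemannian manifolds. Eells and Sampson \cite{EelSam64} used it to produce harmonic maps into nonpositively curved targets. If the target is a sphere, the flow can become singular in finite time \cite{CorGhi89}, and one would like to know which singularities survive a perturbation of the data.

We consider maps from $\R^3$ to $\S^3\subset\R^4$ that are corotational, i.e., of the form $U(r\omega,t)=(\omega\sin u(r,t),\cos u(r,t))$ with $r\geq0$ and $\omega\in\S^2$. The flow then becomes
\begin{equation}
\label{eq:hmhf}
\partial_tu=\partial_r^2u+\frac2r\partial_ru-\frac{\sin(2u)}{r^2}.
\end{equation}
Biernat, Donninger, and Sch\"orkhuber \cite{BieDonSch17} showed that Eq.~\eqref{eq:hmhf} has a stable self-similar blowup solution. Our purpose is to give a simpler proof of their theorem, which is formulated in the following space.

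\begin{definition}
We denote by $Y$ the completion of the set of all $h\in C_c^\infty([0,\infty))$ with $h^{(2k)}(0)=0$ for every $k\in\N_0$ under the norm
\[ \|h\|_Y:=\big\||\cdot|^{-1}h(|\cdot|)\big\|_{\dot H^2(\R^5)}+\big\||\cdot|^{-1}h(|\cdot|)\big\|_{\dot H^4(\R^5)}. \]
\end{definition}

\begin{theorem}[\cite{BieDonSch17}]
\label{thm:main}
There is a function $f_0\in C^\infty([0,\infty))\cap Y$, positive on $(0,\infty)$, such that
\[ u_T^*(r,t):=f_0\left(\frac{r}{\sqrt{T-t}}\right),\qquad t\in[0,T), \]
solves Eq.~\eqref{eq:hmhf} for every $T>0$. Moreover, for every $T_0>0$ there are $\delta,M,\omega_0>0$ with the following property. If $h\in Y$ and $\|h\|_Y\leq\frac{\delta}{M^2}$, then there is a $T_h\in[T_0-\frac\delta M,T_0+\frac\delta M]$ such that Eq.~\eqref{eq:hmhf} has a unique solution $u_h$ on $[0,T_h)$ with $u_h(\cdot,0)=u_{T_0}^*(\cdot,0)+h$. This solution blows up at $t=T_h$ and satisfies
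\[ \frac{\|u_h(\cdot,t)-u^*_{T_h}(\cdot,t)\|_Y}{\|u^*_{T_h}(\cdot,t)\|_Y}\leq\delta(T_h-t)^{\omega_0},\qquad t\in[0,T_h). \]
\end{theorem}

We comment on the statement and on what the proof uses.
\begin{itemize}
\item As in \cite{BieDonSch17}, solutions are understood in the mild sense and are continuous in time with values in $Y$, see Eq.~\eqref{eq:mild}.

\item We use no result from \cite{BieDonSch17}, from its companion paper \cite{BieDon18}, or from any other work on shrinkers. The outside tools are Sturm's oscillation theorem and textbook facts on ordinary differential equations, Sobolev spaces, the harmonic oscillator, and semigroups.

\item The theorem asserts the existence of a stable profile, and we construct one from scratch. We do not prove that increasing profiles are unique. In particular, we do not identify ours with the one enclosed numerically in \cite{BieDon18}.
\end{itemize}

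\subsection{Related results}
Corotational shrinkers $\R^d\to\S^d$ exist for $3\leq d\leq6$, by work of Fan \cite{Fan99} (see also Gastel \cite{Gas02}), and they do not exist for $d\geq7$ \cite{BizWas15}. Biernat and Bizo\'n \cite{BieBiz11} found numerically that the first shrinker is stable. The linearization at any shrinker has the eigenvalue $1$, caused by time translation, and for an increasing profile this is the largest eigenvalue. The difficulty is to exclude eigenvalues in $[0,1)$, since the potential is not explicit. Biernat and Donninger \cite{BieDon18} achieved this for $d=3$ by means of a Chebyshev approximation of the profile, an approximate Green's function, and interval arithmetic. The proof of Theorem \ref{thm:main} in \cite{BieDonSch17} starts from their result.

The closest recent work is due to Angerer, Kistner, and Sch\"orkhuber \cite{AngKisSch26}, who treat all dimensions $3\leq d\leq6$ in Sobolev spaces of the type used in \cite{GloKisSch24}. Following \cite{GloKisSch26}, they shorten the passage from the spectrum to decay estimates, but their profile and its spectral stability again rest on computer assistance. To our knowledge, the present proof is the first that does without it.

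The new ingredient is Proposition \ref{prop:profile}, together with its use in Proposition \ref{prop:gap}. The techniques behind it have precedents. Shooting from the origin was applied to shrinkers in \cite{Fan99}, and the differentiated profile equation is the main tool in \cite{BizWas15}. Deriving a spectral gap from a log-concavity property of the ground state, itself proved by deformation, is familiar from \cite{SinWonYauYau85}. Monotone test functions for spectral gaps appear in \cite{CheWan97}, and we exploit the single sign change of the second eigenfunction as is done in \cite{ChaGusNakTsa07} for the nonlinear Schr\"odinger equation. In the dynamical part, the five-dimensional formulation and the Lyapunov--Perron scheme are those of \cite{BieDonSch17}. The idea of combining free smoothing with the decay of the potential appears in \cite{GloKisSch26,AngKisSch26}. We implement it by direct absorption, so that no nonself-adjoint spectral theory is needed.

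\subsection{Outline of the proof}
\begin{itemize}
\item In similarity coordinates, the linearization at a profile $f_0$ is a self-adjoint operator $\mc L$ on radial functions on $\R^5$, and $\psi=f_0'$ satisfies $\mc L\psi=\psi$. The product rule gives
\[ \mc L(r^2\psi)=(10-4p_0)\psi,\qquad p_0(r):=-\frac{rf_0''(r)}{f_0'(r)}. \]
Suppose that $\psi>0$ and that $p_0$ is nondecreasing and nonconstant. Pairing the identity with the second eigenfunction then shows that the second eigenvalue is negative.

\item To find such a profile, we normalize $f'(0)=1$, put a parameter $\eps\geq0$ in front of the drift term, and use the monotonicity of $p=-yf''/f'$ as the shooting criterion. For $\eps=0$, the function $p$ is nondecreasing up to the first zero of $f'$. For $\eps\geq\frac83$ this fails. The property is closed in $\eps$, and it is open as long as $f'$ has a zero. Hence $f'$ has no zero at the largest $\eps$ with this property.

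\item Duhamel's formula carries the linear decay over to the norm of the theorem. The nonlinearity is controlled by one multiplier estimate. A contraction argument and the intermediate value theorem then provide the solution and its blowup time.
\end{itemize}

\section{Preliminary transformations}
\label{sec:pre}

\noindent Throughout, $x\in\R^5$, $r=|x|$, and $\B_\rho=\{x\in\R^5:|x|<\rho\}$. Radial functions are identified with functions of $r$. The substitution $u=rv$ turns Eq.~\eqref{eq:hmhf} into the equation
\[ \partial_tv=\Delta v+N(v),\qquad N(v):=\frac{2rv-\sin(2rv)}{r^3}, \]
on $\R^5$. Note that $N$ is an entire function of $r^2$ and $v$. The map $h\mapsto h/r$ identifies $Y$ isometrically with the completion $X$ of the radial functions in $C_c^\infty(\R^5)$ under
\[ \|v\|_X:=\|\Delta v\|_{L^2}+\|\Delta^2v\|_{L^2}. \]
We call $u=rv$ a \emph{solution} of Eq.~\eqref{eq:hmhf} on $[0,T)$ if $v\in C([0,T),X)$ and
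\begin{equation}
\label{eq:mild}
v(t)=e^{t\Delta}v(0)+\int_0^te^{(t-t')\Delta}N(v(t'))\d t'.
\end{equation}

We record the basic properties of $X$. Plancherel's theorem and the inequalities of Hardy and Rellich give
\begin{equation}
\label{eq:hardy}
\|r^{-2}v\|_{L^2}+\|r^{-1}\nabla v\|_{L^2}+\sum_{k=2}^4\|\nabla^kv\|_{L^2}\lesssim\|v\|_X.
\end{equation}
Since $\Delta v=v''+\frac4rv'$ and $\Delta^2v=v^{(4)}+\frac8rv'''+\frac8{r^2}v''-\frac8{r^3}v'$, it follows that
\begin{equation}
\label{eq:norm}
\|v\|_X\simeq\|v\|_{H^4(\B_1)}+\sum_{k=0}^4\big\|r^{\min\{k,2\}}v^{(k)}\big\|_{L^2((1,\infty),\mathrm dr)}.
\end{equation}
By cutting off and mollifying, $X$ consists precisely of the radial functions in $H^4_{\mathrm{loc}}(\R^5)$ for which the right-hand side is finite. From $|v^{(k)}(r)|^2\leq2\int_r^\infty|v^{(k)}v^{(k+1)}|$ and Cauchy--Schwarz we obtain the Strauss-type bounds
\begin{equation}
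\label{eq:strauss}
r^{\frac12}|v(r)|+r^{\frac32}|v'(r)|+r^2|v''(r)|+r^2|v'''(r)|\lesssim\|v\|_X,\qquad r\geq1.
\end{equation}
With the Sobolev embedding on $\B_1$, this shows that $X$ embeds into the bounded continuous functions. The dilations $D_av(x):=\sqrt a\,v(\sqrt a\,x)$, $a>0$, satisfy
\begin{equation}
\label{eq:scale}
\|D_av\|_{\dot H^k}=a^{\frac{2k-3}4}\|v\|_{\dot H^k},\qquad D_ae^{at\Delta}=e^{t\Delta}D_a,\qquad N(D_av)=aD_aN(v).
\end{equation}
By density, both the dilations and the contractions $e^{t\Delta}$ are strongly continuous on $X$.

The function $u_T^*$ solves Eq.~\eqref{eq:hmhf} if
\begin{equation}
\label{eq:profile}
f_0''+\left(\frac2y-\frac y2\right)f_0'=\frac{\sin(2f_0)}{y^2}.
\end{equation}
For such a profile we put $\varphi:=f_0(r)/r$, so that $u_T^*/r=D_{1/(T-t)}\varphi$. Given $T>0$, we write
\begin{equation}
\label{eq:sim}
v(t)=D_{1/(T-t)}\big[\varphi+w(s)\big],\qquad s=\log\frac T{T-t}.
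\end{equation}
The Cauchy problem of Theorem \ref{thm:main} then takes the form
\begin{equation}
\label{eq:w}
\partial_sw=\mc Lw+\mc N(w),\qquad w(0)=\mc U(h,T):=D_{T/T_0}\varphi-\varphi+D_T(h/r),
\end{equation}
where $\mc L:=\mc L_0+V$ and
\[ \mc L_0:=\Delta-\tfrac12x\cdot\nabla-\tfrac12,\qquad V:=\frac{4\sin^2f_0(r)}{r^2},\qquad\mc N(w):=N(\varphi+w)-N(\varphi)-Vw. \]

\section{The blowup profile}
\label{sec:profile}

\noindent This section is devoted to the following result.

\begin{proposition}
\label{prop:profile}
Eq.~\eqref{eq:profile} has a smooth odd solution $f_0$, analytic near $0$, such that $f_0'>0$ on $[0,\infty)$ and
\[ p_0(y):=-\frac{yf_0''(y)}{f_0'(y)} \]
is nondecreasing and nonconstant on $[0,\infty)$. Furthermore, $|f_0^{(k)}(y)|\leq C_ky^{-3}$ for all $k\geq1$ and $y\geq1$.
\end{proposition}

\subsection{The shooting problem}
For $\eps\geq0$ we consider
\begin{equation}
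\label{eq:shoot}
f''+\left(\frac2y-\frac{\eps y}2\right)f'=\frac{\sin(2f)}{y^2},\qquad f(0)=0,\quad f'(0)=1.
\end{equation}
If $\eps>0$, then $y\mapsto f(y/\sqrt\eps)$ solves Eq.~\eqref{eq:profile}. In terms of $v=f/y$, the problem reads
\[ v(y)=1+\int_0^yz\int_0^1\tau^4e^{\eps(1-\tau^2)z^2/4}\big[\tfrac\eps2v-N(v)\big](\tau z)\d\tau\d z. \]
On a small complex disc around $0$, the right-hand side is a contraction on the even holomorphic functions with $|v-1|\leq1$, uniformly for bounded $\eps$. The resulting solution extends to all $y>0$, because there the equation is regular and $\sin$ is globally Lipschitz. Thus, Eq.~\eqref{eq:shoot} has a smooth odd solution $f$, and $f$ and all its $y$-derivatives are jointly continuous in $(y,\eps)$.

Multiplying Eq.~\eqref{eq:shoot} by $y^2$ and differentiating, we find that $F:=f'$ satisfies
\begin{equation}
\label{eq:F}
F''+\left(\frac4y-\frac{\eps y}2\right)F'+\left(\frac{4\sin^2f}{y^2}-\frac{3\eps}2\right)F=0.
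\end{equation}
Let $R=R(\eps)\in(0,\infty]$ be the first positive zero of $F$, with $R=\infty$ if there is none. If $R<\infty$, then $F'(R)<0$, since $F$ is a nontrivial solution of the linear equation \eqref{eq:F}. On $[0,R)$ we define $p:=-yF'/F$. Then $p(0)=0$, and Eq.~\eqref{eq:F} becomes the Riccati equation
\begin{equation}
\label{eq:ric}
yp'=4\sin^2f+(p-3)\left(p+\frac{\eps y^2}2\right).
\end{equation}
Another differentiation gives
\begin{equation}
\label{eq:p}
p''+\left(\frac{4-2p}y-\frac{\eps y}2\right)p'=W+\eps(p-3),\qquad W:=\frac{4F\sin(2f)}y.
\end{equation}
Our shooting set is
\[ A:=\{\eps\geq0:p'\geq0\mbox{ on }(0,R(\eps))\}. \]
To handle the endpoints $0$ and $R$, we use the function
\[ Q:=(F')^2-FF''-\frac{FF'}y,\qquad\mbox{which equals }\frac{F^2p'}y\mbox{ on }(0,R). \]
As $F'(y)/y=\int_0^1F''(\tau y)\d\tau$, it is continuous in $(y,\eps)\in[0,\infty)^2$. Letting $y\to0$ in Eq.~\eqref{eq:F} yields $5F''(0)=\frac32\eps-4$. Hence,
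\begin{equation}
\label{eq:Q}
Q(0)=-2F''(0)=\frac{8-3\eps}5,\qquad Q(R)=F'(R)^2>0\quad\mbox{if }R<\infty.
\end{equation}

\begin{lemma}
\label{lem:range}
If $\eps=0$ or $R<\infty$, then $0<f<\pi$ on $(0,R)$.
\end{lemma}

\begin{proof}
The function $E:=\frac12y^2F^2-\sin^2f$ satisfies $E(0)=0$ and $E'=(\frac12\eps y^2-1)yF^2$. On $(0,R)$ it therefore decreases strictly at first and then, possibly, increases strictly. If $\eps=0$, the second phase is absent, and if $R<\infty$, then $E(R)\leq0$. In both cases $E<0$ on $(0,R)$, so $\sin f$ has no zero there.
\end{proof}

\begin{lemma}
\label{lem:zero}
We have $R(0)<\infty$ and $0\in A$.
\end{lemma}

\begin{proof}
Let $\eps=0$ and suppose $R=\infty$. By Lemma \ref{lem:range}, $f$ increases to a limit $b\in(0,\pi]$. In fact $b<\pi$, since $\sin^2f\geq-E\geq-E(1)>0$ on $[1,\infty)$. From $(y^2F)'=\sin(2f)$ we get $yF(y)\to\sin(2b)$ as $y\to\infty$. Since $F$ is integrable, $\sin(2b)=0$, that is, $b=\frac\pi2$. For large $y$, Eq.~\eqref{eq:ric} now gives
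\[ yp'=\left(p-\tfrac32\right)^2+4\sin^2f-\tfrac94\geq\left(p-\tfrac32\right)^2+1. \]
So $\arctan(p-\frac32)$ grows at least like $\log y$, which is absurd. Thus, $R<\infty$.

Next, Eq.~\eqref{eq:p} says that $(y^5Q)'=(y^4F^2p')'=y^4F^2W$ on $(0,R)$. This has the sign of $\sin(2f)$. Since $f$ increases within $(0,\pi)$, the function $y^5Q$ first increases and then, possibly, decreases. It vanishes at $0$ and is positive at $R$, so $Q>0$ on $(0,R)$.
\end{proof}

The next lemma is the key step.

\begin{lemma}
\label{lem:strict}
Let $\eps\in A$. Then $\eps<\frac83$. If, in addition, $R<\infty$, then $Q>0$ on $[0,R]$.
\end{lemma}

\begin{proof}
Since $p\geq0$, the function $f$ is concave on $[0,R)$. In particular, $F$ and $f/y$ are positive and nonincreasing on $(0,R)$, and $\sin^2f<y^2$ there. If $\eps\geq\frac83$, then Eq.~\eqref{eq:ric} gives
\[ yp'=\left(4\sin^2f-\tfrac32\eps y^2\right)+p\left(p-3+\tfrac12\eps y^2\right)<0 \]
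for small $y>0$, contrary to $\eps\in A$. Hence, $\eps<\frac83$.

Now let $R<\infty$. By Eq.~\eqref{eq:Q}, it remains to show that $p'$ has no zero $y_0\in(0,R)$. Such a zero would be a minimum of $p'$, so that $p''(y_0)=0$ and $p'''(y_0)\geq0$. Eq.~\eqref{eq:ric} forces $p(y_0)\leq3$. Evaluating Eq.~\eqref{eq:p} and its derivative at $y_0$, we obtain
\[ W(y_0)=\eps\big(3-p(y_0)\big)\geq0,\qquad W'(y_0)=p'''(y_0)\geq0. \]
The first inequality and Lemma \ref{lem:range} imply $2f(y_0)\in(0,\pi]$. Now write
\[ W=8\cdot F\cdot\frac fy\cdot\frac{\sin(2f)}{2f}. \]
The factors $F$ and $f/y$ are positive and nonincreasing. At $y_0$, the last factor is nonnegative and has a negative derivative, because $f'(y_0)>0$ and $(\frac{\sin z}z)'<0$ on $(0,\pi]$. Thus, $W'(y_0)<0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:profile}}
We have $\eps\notin A$ if and only if there is a $y>0$ such that $F>0$ on $[0,y]$ and $Q(y)<0$. This condition is open in $\eps$, so $A$ is closed. By Lemmas \ref{lem:zero} and \ref{lem:strict}, $A$ has a largest element $\eps_*\in[0,\frac83)$.

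Suppose that $R(\eps_*)<\infty$. By Lemma \ref{lem:strict} and $F'(R)<0$, there is a $y_1>R(\eps_*)$ such that, for $\eps=\eps_*$, we have $Q>0$ on $[0,y_1]$ and $F(y_1)<0$. Both inequalities persist for all $\eps$ near $\eps_*$, and together they imply $\eps\in A$. This contradicts the maximality of $\eps_*$. Hence, $R(\eps_*)=\infty$, and Lemma \ref{lem:zero} shows that $\eps_*>0$.

Take $\eps=\eps_*$ and set $f_0(y):=f(y/\sqrt{\eps_*})$. Then $f_0$ solves Eq.~\eqref{eq:profile} and $f_0'>0$. The function $p_0(y)=p(y/\sqrt{\eps_*})$ is nondecreasing, and it is nonconstant because $Q(0)>0$.

Finally, $f_0'$ is bounded, since it is positive and nonincreasing. Integrating the equation $(y^2e^{-y^2/4}f_0')'=e^{-y^2/4}\sin(2f_0)$ from $y$ to $\infty$ therefore gives
\[ y^2f_0'(y)=-\int_0^\infty e^{-y\tau/2-\tau^2/4}\sin\big(2f_0(y+\tau)\big)\d\tau. \]
The right-hand side is $O(y^{-1})$ on $[1,\infty)$. The same holds for its first $k$ derivatives, provided $f_0',\dots,f_0^{(k)}$ are bounded. By induction, $f_0^{(k+1)}(y)=O(y^{-3})$ for all $k\geq0$. \qed

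\section{The linearized evolution}

\noindent From now on, $f_0$ is the profile of Proposition \ref{prop:profile} and $\psi:=f_0'(r)$. The functions $\varphi$, $\psi$, and $V$ are smooth on $\R^5$, and all their derivatives are bounded. The decay in Proposition \ref{prop:profile} and Eq.~\eqref{eq:norm} show that $\varphi,\psi\in X$. In particular, $f_0\in Y$. Moreover,
\begin{equation}
\label{eq:V}
|V|\lesssim(1+r)^{-2},\qquad|\nabla^jV|\lesssim(1+r)^{-3}\quad\mbox{for }1\leq j\leq4.
\end{equation}

\subsection{The spectral gap}
Let $H$ be the Hilbert space of radial functions in $L^2(\R^5,e^{-r^2/4}\mathrm dx)$, with inner product $(\cdot|\cdot)$. Then $X\hookrightarrow H$. Multiplication by $e^{-r^2/8}$ conjugates $-\mc L$ to $-\Delta+\frac{r^2}{16}-\frac34-V$, a bounded perturbation of the harmonic oscillator. Hence, $\mc L$ is self-adjoint on $H$, is bounded above, and has compact resolvent. Its domain contains the smooth radial functions whose derivatives are all polynomially bounded.

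In the variable $r$, the operator $\mc L$ is of Sturm--Liouville type and limit-point at $0$ and $\infty$. Sturm's oscillation theorem \cite[Section 14]{Wei87} states that its eigenvalues $\lambda_0>\lambda_1>\cdots$ are simple and that the eigenfunction belonging to $\lambda_n$ has exactly $n$ zeros in $(0,\infty)$, at each of which it changes sign.

\begin{proposition}
\label{prop:gap}
We have $\mc L\psi=\psi$, $\lambda_0=1$, and $\lambda_1<0$.
\end{proposition}

\begin{proof}
Differentiating Eq.~\eqref{eq:profile} as in Eq.~\eqref{eq:F} gives $\mc L\psi=\psi$. Since $\psi>0$, we have $\lambda_0=1$. By the product rule,
\[ \mc L(r^2\psi)=r^2\mc L\psi+10\psi+4r\psi'-r^2\psi=(10-4p_0)\psi. \]
Let $\zeta$ be an eigenfunction for $\lambda_1$ and let $r_1$ be its zero. We may assume that $\zeta$ has the sign of $r-r_1$. Pairing the identity with $\zeta$ and using $(\zeta|\psi)=0$, we find
\[ \lambda_1\big(\zeta\,\big|\,(r^2-r_1^2)\psi\big)=-4\big(\zeta\,\big|\,(p_0-p_0(r_1))\psi\big). \]
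Both $r^2$ and $p_0$ are continuous, nondecreasing, and nonconstant. Therefore, both inner products are positive, and $\lambda_1<0$.
\end{proof}

\subsection{Control of the linearized flow}
By Mehler's formula, the free semigroup is given by $e^{s\mc L_0}=D_{e^{-s}}e^{(1-e^{-s})\Delta}$. It is thus strongly continuous on $X$. Eq.~\eqref{eq:scale} and the bound $\|e^{t\Delta}g\|_{\dot H^4}\leq t^{-1/2}\|g\|_{\dot H^3}$ yield
\begin{equation}
\label{eq:free}
\|e^{s\mc L_0}g\|_X\leq e^{-\frac s4}\|g\|_X,\qquad
\|e^{s\mc L_0}g\|_X\lesssim e^{-\frac s4}\big(1+s^{-\frac12}\big)\big(\|g\|_{\dot H^2}+\|g\|_{\dot H^3}\big).
\end{equation}

\begin{theorem}
\label{thm:lin}
The operators $e^{s\mc L}$ form a strongly continuous semigroup on $X$. With $\omega_0:=\min\{\frac18,|\lambda_1|\}$, we have
\[ \|e^{s\mc L}g\|_X\lesssim e^{-\omega_0s}\|g\|_X \]
for all $s\geq0$ and all $g\in X$ with $(g|\psi)=0$.
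\end{theorem}

\begin{proof}
The Leibniz rule and Eqs.~\eqref{eq:hardy} and \eqref{eq:V} give
\[ \|Vg\|_{\dot H^k}\lesssim\|g\|_{H^k(\B_\rho)}+\rho^{-1}\|g\|_X,\qquad k\in\{2,3,4\}, \]
uniformly in $\rho\geq1$ and $g\in X$. In particular, $V$ is bounded on $X$. The Dyson--Phillips series for $e^{s\mc L}$ therefore converges on $X$ as well as on $H$, which proves the first claim, see \cite[Section III.1]{EngNag00}. Given $\eta>0$, we choose $\rho$ large and interpolate $H^3(\B_\rho)$ between $H^4(\B_\rho)$ and $L^2(\B_\rho)$ to obtain
\begin{equation}
\label{eq:absorb}
\|Vg\|_{\dot H^2}+\|Vg\|_{\dot H^3}\leq\eta\|g\|_X+C_\eta\|g\|_H.
\end{equation}

Now let $(g|\psi)=0$. By Proposition \ref{prop:gap}, $\|e^{s\mc L}g\|_H\leq e^{-\omega_0s}\|g\|_H$. Define the finite quantity $\mu(s):=\sup_{0\leq s'\leq s}e^{\omega_0s'}\|e^{s'\mc L}g\|_X$. Inserting Eqs.~\eqref{eq:free} and \eqref{eq:absorb} into
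\[ e^{s\mc L}g=e^{s\mc L_0}g+\int_0^se^{(s-s')\mc L_0}Ve^{s'\mc L}g\d s', \]
we arrive at
\[ \mu(s)\leq\|g\|_X+C\big(\eta\mu(s)+C_\eta\|g\|_H\big)\int_0^\infty e^{-\frac\tau8}\big(1+\tau^{-\frac12}\big)\d\tau, \]
with $C$ independent of $\eta$ and $s$. For small $\eta$ this gives $\mu(s)\lesssim\|g\|_X$.
\end{proof}

\section{The nonlinear evolution}

\subsection{Nonlinear estimates}
All bounds on the nonlinearity follow from one multiplier estimate.

\begin{lemma}
\label{lem:mult}
Let $v\in X$ with $\|v\|_X\leq K$, and let $m=v$ or $m=\sin(2rv)/r$. Then $\|mg\|_X\leq C_K\|g\|_X$ for all $g\in X$. In particular, $\|vg\|_X\lesssim\|v\|_X\|g\|_X$ for all $v,g\in X$.
\end{lemma}

\begin{proof}
We use the norm \eqref{eq:norm} and allow constants to depend on $K$. The space $H^4(\B_1)$ is a Banach algebra, and $m$ is an entire power series in $|x|^2$ and $v$. Hence, $\|mg\|_{H^4(\B_1)}\lesssim\|g\|_X$.

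For $r\geq1$, Eq.~\eqref{eq:strauss} shows that $u=rv$ satisfies
\[ |u'|\lesssim r^{-\frac12},\qquad|u''|+|u'''|\lesssim r^{-1},\qquad|u^{(4)}|\lesssim r^{-1}+r|v^{(4)}|. \]
By the chain rule, the first four derivatives of $\sin(2u)$ obey the same bounds. Consequently, for either choice of $m$,
\[ |m^{(j)}|\lesssim r^{-\min\{j,2\}}\quad\mbox{for }0\leq j\leq3,\qquad|m^{(4)}|\lesssim r^{-2}+|v^{(4)}|. \]
Since $j\mapsto\min\{j,2\}$ is subadditive, the Leibniz rule gives
\[ r^{\min\{k,2\}}|(mg)^{(k)}|\lesssim\sum_{j=0}^kr^{\min\{j,2\}}|g^{(j)}|+r^2|v^{(4)}|\,\|g\|_{L^\infty},\qquad0\leq k\leq4. \]
The norm of the right-hand side in $L^2(1,\infty)$ is at most $C_K\|g\|_X$.
\end{proof}

\begin{lemma}
\label{lem:N}
The map $N:X\to X$ is Lipschitz on bounded sets, and
\[ \|\mc N(g_1)-\mc N(g_0)\|_X\lesssim\big(\|g_0\|_X+\|g_1\|_X\big)\|g_1-g_0\|_X \]
whenever $\|g_0\|_X,\|g_1\|_X\leq1$.
\end{lemma}

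\begin{proof}
The pointwise derivatives of $N$ with respect to $v$ are $N'(v)=4\sin^2(rv)/r^2$ and $N''(v)=4\sin(2rv)/r$. Let $\|v_0\|_X,\|v_1\|_X\leq K$ and $v_\tau:=v_0+\tau(v_1-v_0)$. By Minkowski's inequality and Lemma \ref{lem:mult},
\[ \big\|[N'(v_1)-N'(v_0)]g\big\|_X\leq\int_0^1\|N''(v_\tau)(v_1-v_0)g\|_X\d\tau\leq C_K\|v_1-v_0\|_X\|g\|_X. \]
We have $N(0)=N'(0)=0$ and $N'(\varphi)=V$. With $g_\tau$ defined like $v_\tau$, both claims now follow from
\begin{align*}
N(v_1)-N(v_0)&=\int_0^1[N'(v_\tau)-N'(0)](v_1-v_0)\d\tau,\\
\mc N(g_1)-\mc N(g_0)&=\int_0^1[N'(\varphi+g_\tau)-N'(\varphi)](g_1-g_0)\d\tau.\qedhere
\end{align*}
\end{proof}

\subsection{Global existence for the modified equation}
We set $\ell(g):=(g|\psi)/(\psi|\psi)$ and $\mc Pg:=\ell(g)\psi$. Then $\mc P$ is a bounded projection on $X$ with $e^{s\mc L}\mc P=e^s\mc P$. We first solve Eq.~\eqref{eq:w} after correcting the data by a multiple of $\psi$.

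\begin{lemma}
\label{lem:LP}
For every sufficiently small $g\in X$ there are $c(g)\in\R$ and $w_g\in C([0,\infty),X)$ such that
\begin{equation}
\label{eq:mod}
w_g(s)=e^{s\mc L}\big[g-c(g)\psi\big]+\int_0^se^{(s-s')\mc L}\mc N(w_g(s'))\d s'
\end{equation}
and $\|w_g(s)\|_X\lesssim e^{-\omega_0s}\|g\|_X$. The function $c$ is continuous, and $c(g)=\ell(g)+O(\|g\|_X^2)$.
\end{lemma}

\begin{proof}
Let $\mc X$ be the Banach space of all $w\in C([0,\infty),X)$ for which the norm $\|w\|_{\mc X}:=\sup_{s\geq0}e^{\omega_0s}\|w(s)\|_X$ is finite. Define
\begin{align*}
\mc K(w,g)(s):={}&e^{s\mc L}(1-\mc P)g+\int_0^se^{(s-s')\mc L}(1-\mc P)\mc N(w(s'))\d s'\\
&-\int_s^\infty e^{s-s'}\mc P\mc N(w(s'))\d s'.
\end{align*}
Both $\int_0^se^{-\omega_0(s-s')}e^{-2\omega_0s'}\d s'$ and $\int_s^\infty e^{s-s'}e^{-2\omega_0s'}\d s'$ are $O(e^{-\omega_0s})$. So Theorem \ref{thm:lin} and Lemma \ref{lem:N} provide a $C_0\geq1$ such that
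\[ \|\mc K(w,g)-\mc K(\tilde w,\tilde g)\|_{\mc X}\leq C_0\|g-\tilde g\|_X+C_0\big(\|w\|_{\mc X}+\|\tilde w\|_{\mc X}\big)\|w-\tilde w\|_{\mc X} \]
for $w,\tilde w$ in the unit ball of $\mc X$. Also, $\mc K(0,0)=0$. If $\|g\|_X\leq1/(8C_0^2)$, then $\mc K(\cdot,g)$ maps the closed ball of radius $1/(4C_0)$ into itself with Lipschitz constant $\frac12$. Its fixed point $w_g$ satisfies $w_0=0$ and $\|w_g-w_{\tilde g}\|_{\mc X}\leq2C_0\|g-\tilde g\|_X$. The fixed point equation is Eq.~\eqref{eq:mod} with
\[ c(g):=\ell(g)+\int_0^\infty e^{-s}\ell\big(\mc N(w_g(s))\big)\d s, \]
and the assertions on $c$ follow from Lemma \ref{lem:N}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We already know that $f_0$ is smooth, lies in $Y$, is positive on $(0,\infty)$, and solves Eq.~\eqref{eq:profile}. Fix $T_0>0$. In what follows, constants may depend on $T_0$.

We first choose the blowup time. Since $D_a\varphi=f_0(\sqrt a\,r)/r$, we have $\partial_aD_a\varphi=\frac1{2a}D_a\psi$, and so
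\[ \mc U(h,T)=\int_1^{T/T_0}\frac{D_a\psi}{2a}\d a+D_T(h/r). \]
By the strong continuity of the dilations, $T\mapsto\mc U(h,T)$ is continuous with values in $X$, and
\[ \mc U(h,T)=\frac{T-T_0}{2T_0}\psi+o(|T-T_0|)+O(\|h\|_Y) \]
in $X$ as $T\to T_0$. Lemma \ref{lem:LP} thus gives a $C_1>0$ such that
\[ \left|c(\mc U(h,T))-\frac{T-T_0}{2T_0}\right|\leq\frac{|T-T_0|}{4T_0}+C_1\|h\|_Y \]
whenever $|T-T_0|$ and $\|h\|_Y$ are small. For small $h$, the continuous function $T\mapsto c(\mc U(h,T))$ is therefore nonpositive at $T_0-4C_1T_0\|h\|_Y$ and nonnegative at $T_0+4C_1T_0\|h\|_Y$. Let $T_h$ be a zero between these points and put $w:=w_{\mc U(h,T_h)}$. Then $w$ is a mild solution of Eq.~\eqref{eq:w} with $T=T_h$, and
\begin{equation}
\label{eq:final}
|T_h-T_0|\lesssim\|h\|_Y,\qquad\|w(s)\|_X\lesssim e^{-\omega_0s}\|h\|_Y.
\end{equation}

Next, we return to the original variables. As $V$ is bounded on $X$, we may rewrite Eq.~\eqref{eq:mod} with the semigroup $e^{s\mc L_0}$ and the source $Vw+\mc N(w)$. Since $\mc L_0\varphi+N(\varphi)=0$, the function $z:=\varphi+w$ satisfies
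\[ z(s)=e^{s\mc L_0}z(0)+\int_0^se^{(s-s')\mc L_0}N(z(s'))\d s'. \]
By Mehler's formula and Eq.~\eqref{eq:scale}, the substitution \eqref{eq:sim} with $T=T_h$ transforms this into Eq.~\eqref{eq:mild}. Hence, $u_h:=rv$ is a solution on $[0,T_h)$ with data $u_{T_0}^*(\cdot,0)+h$. It is unique by Gronwall's inequality, because $N$ is Lipschitz on bounded subsets of $X$. It blows up at $T_h$, because
\[ \partial_ru_h(0,t)=\frac{f_0'(0)+w(s)(0)}{\sqrt{T_h-t}}, \]
where $f_0'(0)>0$ and $w(s)(0)\to0$.

Finally, by Eq.~\eqref{eq:scale}, a dilation multiplies the $\dot H^k$ norms of $w(s)$ and $\varphi$ by the same factor. Since $e^{-s}=(T_h-t)/T_h$, Eq.~\eqref{eq:final} yields
\[ \frac{\|u_h(\cdot,t)-u^*_{T_h}(\cdot,t)\|_Y}{\|u^*_{T_h}(\cdot,t)\|_Y}\leq\frac{\|w(s)\|_{\dot H^2}}{\|\varphi\|_{\dot H^2}}+\frac{\|w(s)\|_{\dot H^4}}{\|\varphi\|_{\dot H^4}}\lesssim\|h\|_Y(T_h-t)^{\omega_0}. \]
Choose $M\geq1$ larger than the implicit constants here and in Eq.~\eqref{eq:final}, and $\delta>0$ so small that the construction applies whenever $\|h\|_Y\leq\delta$. For $\|h\|_Y\leq\delta/M^2$, we then have $|T_h-T_0|\leq\delta/M$, and the quotient above is at most $\delta(T_h-t)^{\omega_0}$. \qed

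\end{document}
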